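\documentclass[12pt]{article}
\usepackage[total={6in, 9in}]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\ve}{\varepsilon}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{LEM}[thm]{Lemma}

\begin{document}
\title{A short proof for vertex-distinguishing and sum-distinguishing
edge coloring of regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A proper coloring of the edges of a graph $G$ with colors $1,\ldots,k$ is
vertex-distinguishing if no two vertices see the same set of colors, and it
is sum-distinguishing if no two vertices see the same sum of colors. The
least $k$ for which such a coloring exists is written $\chi'_{vd}(G)$ in the
first case and $\chi'_{sd}(G)$ in the second. For $d$-regular graphs of large
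even order $n$, Gao, Shan and Wang proved that $\chi'_{vd}(G)=d+2$ when
$d\ge(1+\ve)n/2$ and that $\chi'_{sd}(G)=d+2$ when $d\ge 2n/3$. We give a
short elementary proof of both statements, based on the theorems of Dirac and
Vizing. The proof applies to every even $n$, and it needs only $d>n/2$ for
the first conclusion and $d\ge n/2+5$ for the second. The latter bound is
best possible up to the additive constant.
\end{abstract}

\section{Introduction}

We consider only finite graphs without loops or parallel edges. A graph $G$
has vertex set $V(G)$, edge set $E(G)$, minimum degree $\delta(G)$ and
maximum degree $\Delta(G)$. We write $[p,q]$ for the set of integers from $p$
to $q$. If $X$ is a set of integers and $h$ is an integer, then
$X+h=\{x+h\mid x\in X\}$.

An \emph{edge-$k$-coloring} of $G$ is a map $\varphi\colon E(G)\to[1,k]$ in
which every \emph{color class} $\varphi^{-1}(i)$ is a matching. The least $k$
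for which there is one is the \emph{chromatic index} $\chi'(G)$. A vertex
\emph{sees} the colors on its edges and \emph{misses} the other colors. The
coloring is \emph{vertex-distinguishing} if distinct vertices see distinct
sets of colors, and it is \emph{sum-distinguishing} if these sets have
distinct sums. The least values of $k$ that allow such colorings are denoted
by $\chi'_{vd}(G)$ and $\chi'_{sd}(G)$, respectively. Sets with different
sums are different, so $\chi'_{vd}(G)\le\chi'_{sd}(G)$.

The study of $\chi'_{vd}$ goes back to Aigner, Triesch and
Tuza~\cite{ATT1992} and to Burris and Schelp~\cite{BS1997}. Let $\pi(G)$ be
the least $k$ such that, for every $j$, at most $\binom{k}{j}$ vertices of
$G$ have degree $j$. Counting color sets gives $\chi'_{vd}(G)\ge\pi(G)$, and
this bound is expected to be almost exact.

\begin{conj}[Burris and Schelp~\cite{BS1997}]\label{conj}
If $G$ has no isolated edge and at most one isolated vertex, then
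$\chi'_{vd}(G)\le\pi(G)+1$.
\end{conj}

For such graphs of order $n$, Bazgan, Harkat-Benhamdine, Li and Wo\'zniak
obtained the upper bound $n+1$ in~\cite{BHLW1999}, and the bound
$\Delta(G)+5$ when $\delta(G)>n/3$ in~\cite{BHLW2001}. Balister, Kostochka,
Li and Schelp~\cite{BKLS2004} proved Conjecture~\ref{conj} when
$\delta(G)\ge5$ and $\Delta(G)\ge\sqrt{2n}+4$. For dense regular graphs of
even order, Gao, Shan and Wang found the exact values of both parameters.

\begin{thm}[Gao, Shan and Wang~\cite{GSW}]\label{thm:GSW}
Let $G$ be a $d$-regular graph of even order $n$.
\begin{enumerate}
\item[{\rm (i)}] If $0<\ve<1$, $d\ge\frac{(1+\ve)n}{2}$, and $n$ is large
enough in terms of $\ve$, then $\chi'_{vd}(G)=d+2$.
\item[{\rm (ii)}] If $d\ge\frac{2n}{3}$ and $n$ is large enough, then
$\chi'_{sd}(G)=d+2$.
\end{enumerate}
\end{thm}

We give a short proof of Theorem~\ref{thm:GSW}, in the following stronger
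form.

\begin{thm}\label{thm}
Let $G$ be a $d$-regular graph of even order $n$.
\begin{enumerate}
\item[{\rm (i)}] If $d>\frac n2$, then $\chi'_{vd}(G)=d+2$.
\item[{\rm (ii)}] If $d\ge\frac n2+5$, then $\chi'_{sd}(G)=d+2$.
\end{enumerate}
\end{thm}

Theorem~\ref{thm:GSW} follows because $\frac{(1+\ve)n}{2}>\frac n2$ for all
$n$, and $\frac{2n}{3}\ge\frac n2+5$ for $n\ge30$. The degree bound in
Theorem~\ref{thm}(ii) is within $5$ of the best possible. Indeed, under an
edge-$(d+2)$-coloring each vertex misses two colors, and their sum lies in
$[3,2d+3]$. Distinct sums therefore force $n\le2d+1$, that is,
$d\ge\frac n2$.

The proof in~\cite{GSW} decides in advance which two colors each vertex will
miss. It must then extend a precoloring to a $1$-factorization, and for this
it uses multifans, a balanced vertex partition and a sequence of exchanges
along alternating paths. We also work with the two missing colors, but we do
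not prescribe them, and so we need no $1$-factorization. We first make the
missing pairs distinct, and only afterwards choose which number represents
which color.

The first half of this plan builds on earlier work. Bazgan et
al.~\cite{BHLW1999} showed that three colors suffice to color a system of
paths, each of order at least three, so that given disjoint pairs of vertices
are distinguished. Gao, Shan, Wang and Zhou~\cite{GSWZ} combined this with
the balanced colorings of~\cite{BKLS2004}, applied to the edges outside the
paths, to prove $\chi'_{vd}(G)\le\pi(G)+3$ for $d$-regular graphs with
$d\ge\log_2n\ge8$. He~\cite[Proposition~3.4]{He} uses the same scheme for
regular bipartite graphs. We add two ingredients. The first is to replace the
paths by one spanning path with a triangle at its end, which brings the
number of colors down to exactly $d+2$. The second is
Lemma~\ref{lem:numbers}, which turns distinct sets into distinct sums.

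Section~2 states three classical theorems and proves
Lemma~\ref{lem:numbers}. Section~3 contains the proof of Theorem~\ref{thm}.

\section{Preliminaries}

The next two theorems are the only results that we use without proof.

\begin{thm}[Dirac~\cite{D1952}]\label{thm:Dirac}
A graph with $n\ge3$ vertices and minimum degree at least $n/2$ has a
Hamilton cycle.
\end{thm}

\begin{thm}[Vizing~\cite{V1965}; see also Fournier~\cite{F1973}]
\label{thm:Vizing}
If a graph $G$ has only one vertex of maximum degree, then
$\chi'(G)=\Delta(G)$.
\end{thm}

An edge-$k$-coloring is \emph{equitable} if the sizes of any two of its $k$
color classes differ by at most one. We recall the standard proof that such
colorings exist.

\begin{thm}[McDiarmid~\cite{M1972}]\label{thm:equitable}
Every graph that has an edge-$k$-coloring has an equitable one.
\end{thm}

\begin{proof}
Choose the color classes $E_1,\ldots,E_k$ with $\sum_i|E_i|^2$ minimum. If
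$|E_i|\ge|E_j|+2$, then some component of $E_i\cup E_j$ is a path with one
more edge in $E_i$ than in $E_j$. Exchanging the two colors on this path
lowers the sum, a contradiction.
\end{proof}

The following lemma concerns only integers and is needed only for
Theorem~\ref{thm}(ii). Its proof uses a count familiar from Christoffel
words: a walk from $0$ that takes $N$ steps of length $h$ modulo $D$ wraps
around $\lfloor Nh/D\rfloor$ times.

\begin{LEM}\label{lem:numbers}
Let $p,q,r,D$ be positive integers with $D\ge p+q+r+3$. Then there are
$h\in[1,D-1]$ and pairwise disjoint sets
$P,Q,R\subseteq[1,D-1]\setminus\{h\}$, of sizes $p,q,r$ respectively, such
that
\[
P,\quad P+D,\quad Q,\quad Q+h,\quad R+h,\quad R+D
\]
are pairwise disjoint and do not contain $h$.
\end{LEM}

\begin{proof}
Let $N=q+r+1$ and $h=\lceil qD/N\rceil$. As $N<D$, we have
$q\le Nh/D<q+1$. Hence $\lfloor Nh/D\rfloor=q$ and $h\in[1,D-1]$.

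Let $g=\gcd(h,D)$. The cycles of the permutation $\sigma(x)=(x+h)\bmod D$ of
$[0,D-1]$ are the residue classes modulo $g$. Write these cycles one after
another, starting them at $0,1,\ldots,g-1$ in turn. This lists $[0,D-1]$ as
$x_0,\ldots,x_{D-1}$, where
\[
x_j=(jh\bmod D)+\lfloor jg/D\rfloor .
\]
Here $x_0=0$, $x_1=h$, and $\sigma(x_j)$ is either $x_{j+1}$ or an earlier
term of the list.

Both $h$ and $jh\bmod D$ are multiples of $g$, and
$0\le\lfloor jg/D\rfloor<g$. So $x_j<h$ if and only if $(jh\bmod D)<h$, that
is, if and only if $[(j-1)h+1,jh]$ contains a multiple of $D$. Thus exactly
$\lfloor Nh/D\rfloor=q$ of the numbers $x_1,\ldots,x_N$ are less than $h$.
One equals $h$, and the other $r$ are greater than $h$. Let $Q$ consist of
those less than $h$, let $R$ consist of those greater than $h$, and let
\[
P=\{x_{N+2},\ldots,x_{N+p+1}\}.
\]
This is possible because $N+p+1\le D-1$.

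The sets $Q$, $\{h\}$, $Q+h$, $R+h$, $R+D$ are pairwise disjoint, since each
lies entirely below the next. Modulo $D$, all their elements belong to
$\{x_0,\ldots,x_{N+1}\}$, so none of these sets meets $P$ or $P+D$. Finally,
$P$ lies entirely below $P+D$.
\end{proof}

\section{Proof of Theorem~\ref{thm}}

Write $n=2m$. In both parts of the theorem we have $d\ge m+1$, and so
$n\ge4$. A matching covers an even number of vertices, so in any edge
coloring of a graph on $V(G)$ each color is missed by an even number of
vertices. Under an edge-$(d+1)$-coloring of $G$ each vertex misses exactly
one color. Some other vertex then misses the same color, and the two see the
same set. Hence
\[
d+2\le\chi'_{vd}(G)\le\chi'_{sd}(G).
\]

For the upper bounds we use $d-1$ \emph{ordinary} colors and three
\emph{special} colors, regarded for now as symbols. Steps 1--3 produce a
vertex-distinguishing coloring and prove (i). Step 4 assigns numbers to the
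colors of this same coloring and proves (ii).

\begin{center}
{\bf Step 1: Find a spanning path with a triangle at its end}
\end{center}

Let $v_1v_2$ be an edge. Since $2d>n$, its ends have a common neighbor $v_3$.
The graph $G-\{v_1,v_2\}$ has minimum degree at least $d-2\ge(n-2)/2$. It is
a single edge if $n=4$, and otherwise it has a Hamilton cycle by
Theorem~\ref{thm:Dirac}. In either case it has a Hamilton path
$v_3v_4\ldots v_n$ starting at $v_3$. Let $T$ be the union of this path and
the triangle $v_1v_2v_3$, and let
\[
H=G-E(T)\qquad\text{and}\qquad U=V(G)\setminus\{v_3,v_n\}.
\]
In $H$, the vertex $v_n$ has degree $d-1$, each vertex of $U$ has degree
$d-2$, and $v_3$ has degree $d-3$.

\begin{center}
{\bf Step 2: Color $H$ with the ordinary colors}
\end{center}

By Theorems~\ref{thm:Vizing} and~\ref{thm:equitable}, $H$ has an equitable
edge coloring with the $d-1$ ordinary colors. Since $d\ge m+1$,
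\[
|E(H)|=m(d-2)\ge(m-1)(d-1).
\]
So every color class has at least $m-1$ edges, and therefore
\begin{equation}\label{eq:two}
\text{each ordinary color is missed by exactly two vertices or by none.}
\end{equation}
Each vertex of $U$ misses exactly one ordinary color. Call two vertices of
$U$ \emph{twins} if they miss the same one. By~\eqref{eq:two}, a vertex has
at most one twin.

\begin{center}
{\bf Step 3: Color $T$ with the special colors}
\end{center}

Give the edges of the triangle three different special colors, and give
$v_3v_4$ the color of $v_1v_2$. Then $v_1$ and $v_2$ miss different special
colors. Now color $v_iv_{i+1}$ for $i=4,\ldots,n-1$ in this order. Two
special colors differ from the color of $v_{i-1}v_i$. Whichever of them we
put on $v_iv_{i+1}$, the vertex $v_i$ misses the other. So if $v_i$ has a
twin $v_j$ with $j<i$, we can choose so that $v_i$ and $v_j$ miss different
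special colors. If it has no such twin, we choose arbitrarily.

We now have a proper coloring $\varphi$ of all edges of $G$, in which
\begin{itemize}
\item $v_3$ misses two ordinary colors;
\item $v_n$ misses two special colors;
\item each vertex of $U$ misses one ordinary and one special color, and twins
miss different special colors.
\end{itemize}
No two vertices miss the same pair of colors, so $\varphi$ is
vertex-distinguishing. This proves Theorem~\ref{thm}(i).

\begin{center}
{\bf Step 4: Assign numbers to the colors}
\end{center}

Assume that $d\ge m+5$, and let $D=d+1$. Given a bijection $f$ from the $d+2$
colors to $[0,D]$, let $\mu(v)$ be the sum of $f$ over the two colors missed
by $v$. Under the edge-$(d+2)$-coloring $e\mapsto f(\varphi(e))+1$, the
colors seen by $v$ have sum $\binom{D+1}{2}+d-\mu(v)$. It is thus enough to
find $f$ for which $\mu$ is injective.

Name the special colors $a,b,c$ so that $v_n$ misses $a$ and $b$. Call an
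ordinary color \emph{active} if some vertex misses it. Ordinary colors are
missed $|U|+2=2m$ times in all, so exactly $m$ are active by~\eqref{eq:two}.
At most two vertices of $U$ miss a given active color $\gamma$. We can
therefore give $\gamma$ a \emph{type}, one of $\{a,c\}$, $\{a,b\}$ and
$\{b,c\}$, that contains the special colors missed by these vertices. Let the
numbers of active colors of these three types be $p-1$, $q-1$ and $r-1$,
respectively. Then $p+q+r+3=m+6\le D$, so Lemma~\ref{lem:numbers} provides
$h,P,Q,R$. Put
\[
f(a)=0,\qquad f(b)=h,\qquad f(c)=D,
\]
and define
\[
S(x)=\begin{cases}
\{x,\ x+D\} & \text{if $x\in P$},\\
\{x,\ x+h\} & \text{if $x\in Q$},\\
\{x+h,\ x+D\} & \text{if $x\in R$}.
\end{cases}
\]
By the lemma, the sets $S(x)$ are pairwise disjoint and do not contain $h$.
Active colors of types $\{a,c\}$, $\{a,b\}$ and $\{b,c\}$ will take their
numbers from the \emph{pools} $P$, $Q$ and $R$, respectively. Each pool holds
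one number more than is needed.

Let $\alpha$ and $\beta$ be the colors missed by $v_3$. Take any $f(\alpha)$
from the pool of $\alpha$. The pool of $\beta$ has at least two unused
numbers, so we can take $f(\beta)$ among them with
\[
t:=f(\alpha)+f(\beta)\ne h.
\]
There is at most one $x$ with $t\in S(x)$. Such an $x$ satisfies
$t-x\in\{0,h,D\}$, and no pool contains $0$, $h$ or $D$, so $x$ is neither
$f(\alpha)$ nor $f(\beta)$. Delete this $x$, if it exists, from its pool.
Enough numbers remain to give the other active colors distinct unused numbers
from their pools. Do so, and complete $f$ to a bijection by giving the
leftover numbers of $[0,D]$ to the inactive ordinary colors.

If $v\in U$ misses the ordinary color $\gamma$, then $\mu(v)\in S(f(\gamma))$
by the choice of the type of $\gamma$. Hence two vertices of $U$ that are not
twins have different values of $\mu$. So do twins, because they miss the same
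ordinary color and different special colors. Finally, $\mu(v_3)=t$ and
$\mu(v_n)=h$ are distinct, and neither lies in $S(f(\gamma))$ for any active
color $\gamma$. Thus $\mu$ is injective, which proves
Theorem~\ref{thm}(ii).\qed

\end{document}
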